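\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact Limits on Three--Body Loss in Cold Atom Triads}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Three $^{85}$Rb atoms in an optical tweezer recombine far more slowly than the bulk rate coefficient predicts, and one--dimensional anti--correlations have been proposed as the cause. We derive rigorous bounds on the loss of an isolated thermal triad through one short--range channel. In a harmonic trap of any aspect ratio, the loss obeys a ceiling that holds at all times, for any interaction and any loss strength. For the reported experiment the ceiling is about $1\,\mathrm{s}^{-1}$, which forces a suppression by a factor of at least 150 to 280. A two--sided bound for general trap shapes shows that confinement can lower the three--body correlator of that experiment by only about ten percent. Finally, the decay cannot be exponential. The survival probability stays above a stretched exponential, a result that we extend to anharmonic traps in the semiclassical limit.
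\end{abstract}

\maketitle

Optical tweezers make it possible to follow a chemical reaction in a sample that contains nothing but the reactants \cite{Andersen2022}. Reynolds \emph{et al.} observed three--body recombination in this way, with thermal triads of $^{85}$Rb \cite{Reynolds2020}. They found a rate far below their estimate from the bulk rate coefficient. Their models for the rate span more than four orders of magnitude, and they favored an explanation by anti--correlations like those of the one--dimensional (1D) super--Tonks--Girardeau gas. They left open a theory for their trap. The three--body contact of three fermions in the ground state of a tweezer has since been computed and used to calibrate their loss \cite{Heintze2026}. A thermal triad, which is spread over billions of levels, calls for other methods.

In a homogeneous gas, unitarity limits the recombination coefficient to $L_3^{\max}=36\sqrt3\pi^2\hbar^5/[m^3(k_BT)^2]$, and zero--range theory gives the full temperature dependence \cite{DIncao2004,Braaten2008,Rem2013,Petrov2015}. These results rely on scattering states and on an incoming flux that remains thermal. An isolated triad has neither. Its spectrum is discrete, the same three atoms meet again and again, and no bath refills the states that decay. Analytical decay rates of trapped bosonic triads are known for an isotropic harmonic trap at infinite scattering length, to first order in the inelasticity \cite{Werner}. Statistical theories relate mean decay widths to level spacings \cite{Marcus1952,Moldauer}, but they do not bound the time evolution of a given initial state.

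Here we bound that evolution directly, with no assumption of ergodicity or rethermalization. We show that one loss channel empties at most about $\Delta E\,t/2\pi\hbar$ states from an energy window $\Delta E$ in a time $t$. This gives a unitarity limit for trapped triads throughout the dimensional crossover. We then bound the effect of confinement on the three--body correlator from both sides, and obtain a non--exponential bound on the survival probability. Within the single--channel model, a strong suppression in Ref.~\cite{Reynolds2020} is unavoidable at the temperature of the experiment, and 1D anti--correlations of the thermal state cannot be its cause. All proofs are in the Supplemental material.

We start from the Born--Markov description of Refs.~\cite{Reynolds2020,Jack2002}. Until it recombines, a triad of identical bosons of mass $m$ evolves with
\begin{equation}\label{eq:model}
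A=H-\frac{i\hbar}{2}L^\dagger L,\qquad
H=\sum_{i=1}^3\Big[\frac{\mathbf p_i^2}{2m}+V(\mathbf r_i)\Big]+W .
\end{equation}
The trap $V\ge0$ is continuous, and $e^{-\beta V}$ is integrable for every $\beta=1/k_BT$. The interaction $W$ is any bounded symmetric function of the relative positions that vanishes when all three atoms are far apart. It may include finite--range and three--body forces. Deeply bound molecules are the loss products and are not states of $H$. We assume that there is no shallow dimer or trimer either, so that the relative Hamiltonian in free space obeys $H_0\ge0$. This suits $^{85}$Rb at $a=-475a_0$, since the Efimov trimer binds only beyond $a_-=-759a_0$ \cite{Wild2012}.

The jump operator $\hat\psi^3(\mathbf r)$ of Ref.~\cite{Reynolds2020} evaluates the wave function at zero separation. It therefore has rank one in the relative coordinates. We keep this property and give the operator a finite range,
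\begin{equation}\label{eq:L}
L=\sqrt{\gamma}\,\langle v| .
\end{equation}
It leaves the center of mass $\mathbf X$ untouched. The profile $v\ge0$ is normalized and symmetric, and it vanishes for $R>r_0$, where $R^2=\sum_i|\mathbf r_i-\mathbf X|^2$. The strength $\gamma$ is arbitrary.

The triad starts in the state $e^{-\beta H}/Z$, and $P(t)$ denotes the probability that it has recombined by time $t$. The initial slope of $P$ is
\begin{equation}\label{eq:G3}
\Gamma_3=\mathrm{Tr}\,[Le^{-\beta H}L^\dagger]/Z ,
\end{equation}
which is the correlator $2\kappa_3\mathcal C_3^3$ of Ref.~\cite{Reynolds2020}. We omit the one-- and two--body losses. At constant rates, as assumed there, they can only reduce the probability of a three--body event.

Our first result concerns a harmonic trap with arbitrary frequencies, in which the center of mass separates. Let $E_k$ be the exact levels of the relative motion, and let $P_k(t)$ be the loss probability of a triad prepared in level $k$. For every energy window of width $\Delta E$, every $t\ge0$ and every integer $p\ge1$,
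\begin{equation}\label{eq:window}
\sum_{E_k\,\text{in window}}P_k(t)\le\Big(1+\frac1p\Big)\Big(c_p\frac{\Delta E\,t}{2\pi\hbar}+p\Big),
\end{equation}
where $c_p=p^{1/2p}(\pi/2p)/\sin(\pi/2p)$ tends to 1 for large $p$. The right side does not depend on the interaction, the trap, $v$ or $\gamma$. It covers Efimov and confinement--induced resonances, whether or not they overlap.

Let $Z_r=\sum_ke^{-\beta E_k}$, and let $w_<$ be the thermal weight of the levels below any chosen energy $E_*$. Averaging Eq.~\eqref{eq:window} gives
\begin{align}
P(t)&\le w_<+e^{-\beta E_*}\Big(1+\frac1p\Big)\Big(c_p\Gamma_{\max}t+\frac{p}{Z_r}\Big),\label{eq:thermal}\\
\Gamma_{\max}&=\frac{k_BT}{2\pi\hbar Z_r}\simeq\frac{3k_BT}{\pi\hbar}\,\frac{\hbar^6\omega_\perp^4\omega_z^2}{(k_BT)^6}.\label{eq:Gmax}
\end{align}
Only the last form requires $k_BT\gg\hbar\omega_\perp,\hbar\omega_z$. It agrees with the local--density average of $L_3^{\max}$. Equation~\eqref{eq:thermal} itself holds at any temperature. It also holds if only some levels are populated, such as those of a metastable super--Tonks--Girardeau branch, with $Z_r$ restricted to those levels.

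For the 170 mW tweezer of Ref.~\cite{Reynolds2020}, $Z_r\simeq2.05\times10^6$. The choice $E_*=0$, $p=1000$ yields
\begin{equation}\label{eq:number}
P(t)\le(1.06\,\mathrm{s}^{-1})\,t+5\times10^{-4}.
\end{equation}
The uncorrelated estimate used there is $\Gamma_3^{\rm th}=\frac83\kappa_3\int n^3d^3r\simeq250\,\mathrm{s}^{-1}$, where $n$ is the density. It violates Eq.~\eqref{eq:number} after $2\,\mu$s, so no choice of loss strength can sustain it. Table~\ref{tab} makes the comparison at all four beam powers.

\begin{table}[b]
\caption{\label{tab}The uncorrelated estimate and the ceiling \eqref{eq:Gmax}, both evaluated from the parameters of Ref.~\cite{Reynolds2020}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Power (mW)&$T$ ($\mu$K)&$\Gamma_3^{\rm th}$ (s$^{-1}$)&$\Gamma_{\max}$ (s$^{-1}$)&Ratio\\
\hline
110&83&130&0.85&155\\
140&94&190&0.96&200\\
170&104&250&1.05&240\\
200&113&320&1.14&280
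\end{tabular}
\end{ruledtabular}
\end{table}

Our second result decides how much of the suppression is due to confinement. Consider any trap whose curvature is at most $m\Omega^2$ in every direction. Define
\begin{equation}
K=\langle v|e^{-\beta H_0}|v\rangle,\qquad Z_c=\lambda_c^{-3}\int d^3X\,e^{-3\beta V(\mathbf X)},
\end{equation}
where $\lambda_c$ is the thermal wavelength for the mass $3m$. Then $\Gamma_{\rm 3D}=\gamma KZ_c/Z$ is the local--density rate computed with the exact correlations of the unconfined three--dimensional gas. At every temperature,
\begin{gather}
P(t)\le\Gamma_3t,\qquad e^{-\delta}\le\Gamma_3/\Gamma_{\rm 3D}\le1,\label{eq:sandwich}\\
\delta=\Big(\frac{\hbar\Omega}{k_BT}\Big)^2\bigg[\frac18+\frac12\Big(k_Tr_0+\sqrt{\tfrac13\ln\tfrac1K}\Big)^2\bigg],\label{eq:delta}
\end{gather}
where $k_T=\sqrt{mk_BT}/\hbar$. The interaction enters $\delta$ only through a logarithm.

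At 170 mW we have $\Omega=\omega_\perp$, $k_BT=8.28\,\hbar\omega_\perp$ and $1/k_T=7.4$ nm. We take $r_0=10$ nm, over twice the van der Waals length, and allow $K$ to be as small as $10^{-6}$. Then $\delta\le0.091$, so that
\begin{equation}
0.91\le\Gamma_3/\Gamma_{\rm 3D}\le1 .
\end{equation}
Even a tenfold suppression by the trap would require $K<e^{-800}$. The factor $g_3\approx10^{-5}$ of the 1D theory therefore does not apply to this thermal state.

Our third result concerns long times. The number of relative levels below $E$ grows as $E^6$, while the number that can be emptied grows only as $Et$. Equation~\eqref{eq:window} therefore implies
\begin{equation}\label{eq:stretch}
1-P(t)\ge\exp(-Ct^{1/5})
\end{equation}
at large $t$, with a constant $C$, in every harmonic trap. No constant rate can describe the whole decay. Non--exponential decay is familiar from isolated hot clusters \cite{Hansen2001} and from photo--association of atom pairs in a tweezer, where symmetry protects some states \cite{Weyland2021}. Equation~\eqref{eq:stretch} needs neither a statistical rate law nor a symmetry.

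At such times a real tweezer cannot be treated as separable. Even weak anharmonicity exchanges energy with the center of mass, and every center--of--mass state then acts as a loss channel. We treat this case in the semiclassical limit. We replace $V(\mathbf r)$ by $V(\epsilon\mathbf r)$ and let $\epsilon\to0$ at fixed $T$, $W$, $L$ and $\epsilon^6t$, which keeps $\Gamma_{\max}t$ fixed. For every trap shape and every $\gamma$,
\begin{gather}
\liminf_{\epsilon\to0}\,[1-P(t)]\ge\frac{\int dE\,e^{-\beta E}\,[\rho(E)-tJ(E)]_+}{\int dE\,e^{-\beta E}\rho(E)},\label{eq:general}\\
J(E)=\frac1{2\pi\hbar}\int_0^EdE'\,\rho_c(E-E')\,\mathcal T(E').\label{eq:J}
\end{gather}
Here $[y]_+=\max(y,0)$, and $\rho$ and $\rho_c$ are the classical densities of states of the triad and of its center of mass. The function $\mathcal T(E)\le1$ is the recombination probability in free space, summed over incoming channels. The right side of Eq.~\eqref{eq:general} does not depend on $\epsilon$.

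Dropping the positive part in Eq.~\eqref{eq:general} shows that the bulk rate at temperature $T$ bounds the loss in this limit, however strongly the trap mixes the motion. For a nearly harmonic trap we can keep the positive part and insert $\rho\propto E^8$, $\rho_c\propto E^2$ and $\mathcal T\le1$. The bound becomes
\begin{equation}\label{eq:closed}
1-P(t)\ge e^{-x}\bigg[\sum_{j=0}^8\frac{x^j}{j!}-\Gamma_{\max}t\sum_{j=0}^3\frac{x^j}{j!}\bigg],
\end{equation}
with $x=(6720\,\Gamma_{\max}t)^{1/5}$. At $\Gamma_{\max}t=1$, 3 and 10, at least 69\%, 48\% and 24\% of the triads survive. Exponential decay at the rate $\Gamma_{\max}$ would leave 37\%, 5\% and 0.005\%. The thermal flux is carried by unusually cold triads, and these are not replaced once they are lost.

The actual rate depends on $\mathcal T$, which we can only estimate. The experiment has $k_T|a|\simeq3.4$, which places it in the thermally saturated regime, where zero--range theory gives $\mathcal T\simeq1-e^{-4\eta}$ \cite{Rem2013}. The inelasticity $\eta=0.057$ of Ref.~\cite{Wild2012} then suggests an early rate near $0.2\,\mathrm{s}^{-1}$ at 170 mW. This value is rough, because $\eta$ was measured at a different magnetic field and $1/k_T$ is less than twice the van der Waals length. Reference~\cite{Reynolds2020} reports data slightly below its 1D curve, which we evaluate as $0.4$--$2.4\,\mathrm{s}^{-1}$. The observed scale is thus the one found here. We have not fitted the data and claim agreement only in order of magnitude.

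Two limitations remain. First, we have no error estimate for Eq.~\eqref{eq:general} at finite $\epsilon$, where Eq.~\eqref{eq:sandwich} is our only bound for anharmonic traps. Second, higher partial waves may open further loss channels at $100\,\mu$K. With $d$ channels the right side of Eq.~\eqref{eq:window} is multiplied by $d$, so reaching $\Gamma_3^{\rm th}$ at 170 mW would take about 240 saturated channels.

In conclusion, the loss of an isolated triad is limited by the number of states that one channel can empty. This limit alone accounts for more than two orders of magnitude of suppression in $^{85}$Rb triads, while confinement changes their thermal correlator very little. The picture can be tested. For constant $\mathcal T$, the early rate grows as $\omega_\perp$ under adiabatic compression, compared with $\omega_\perp^3$ for constant $\kappa_3$, and it falls as $T^{-5}$ in a fixed trap. A tweezer with weak two--body loss should also reveal the slow tail of the decay.

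\begin{thebibliography}{99}
\bibitem{Andersen2022} M. F. Andersen, Adv. Phys. X \textbf{7}, 2064231 (2022).
\bibitem{Reynolds2020} L. A. Reynolds, E. Schwartz, U. Ebling, M. Weyland, J. Brand, and M. F. Andersen, Phys. Rev. Lett. \textbf{124}, 073401 (2020).
\bibitem{Heintze2026} C. Heintze \emph{et al.}, arXiv:2612.31312.
\bibitem{DIncao2004} J. P. D'Incao, H. Suno, and B. D. Esry, Phys. Rev. Lett. \textbf{93}, 123201 (2004).
\bibitem{Braaten2008} E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A \textbf{78}, 043605 (2008).
\bibitem{Rem2013} B. S. Rem \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 163202 (2013).
\bibitem{Petrov2015} D. S. Petrov and F. Werner, Phys. Rev. A \textbf{92}, 022704 (2015).
\bibitem{Werner} F. Werner and Y. Castin, Phys. Rev. Lett. \textbf{97}, 150401 (2006); Phys. Rev. A \textbf{86}, 053633 (2012).
\bibitem{Marcus1952} R. A. Marcus, J. Chem. Phys. \textbf{20}, 359 (1952).
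\bibitem{Moldauer} P. A. Moldauer, Phys. Rev. \textbf{157}, 907 (1967); M. Simonius, Phys. Lett. B \textbf{52}, 279 (1974).
\bibitem{Jack2002} M. W. Jack, Phys. Rev. Lett. \textbf{89}, 140402 (2002).
\bibitem{Wild2012} R. J. Wild, P. Makotyn, J. M. Pino, E. A. Cornell, and D. S. Jin, Phys. Rev. Lett. \textbf{108}, 145305 (2012).
\bibitem{Hansen2001} K. Hansen \emph{et al.}, Phys. Rev. Lett. \textbf{87}, 123401 (2001).
\bibitem{Weyland2021} M. Weyland \emph{et al.}, Phys. Rev. Lett. \textbf{126}, 083401 (2021).
\bibitem{Symanzik1965} K. Symanzik, J. Math. Phys. \textbf{6}, 1155 (1965).
\bibitem{Feynman1965} R. P. Feynman and A. R. Hibbs, \emph{Quantum Mechanics and Path Integrals} (McGraw--Hill, New York, 1965).
\bibitem{Davies1989} E. B. Davies, \emph{Heat Kernels and Spectral Theory} (Cambridge University Press, Cambridge, 1989).
\end{thebibliography}

\begin{widetext}
\section{Supplemental material}

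We set $\hbar=1$ in the proofs and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The evolution $U_t=e^{-iAt}$ obeys $\frac{d}{dt}\|U_t\psi\|^2=-\|LU_t\psi\|^2$. It is therefore a contraction, and the loss probability is the expectation value of
\begin{equation}\label{eq:Q}
Q_t=1-U_t^\dagger U_t=\int_0^tds\,U_s^\dagger L^\dagger LU_s,\qquad 0\le Q_t\le1 .
\end{equation}
If an operator $F$ commutes with all $U_s$, then
\begin{equation}\label{eq:mono}
\mathrm{Tr}\,[F^\dagger Q_tF]=\int_0^tds\,\ell(s),\qquad \ell(s)=\|LFU_s\|_2^2 .
\end{equation}
The function $\ell$ never increases, because $U_{s+s'}=U_sU_{s'}$ and $\|U_{s'}\|\le1$. This is what allows short--time information to control arbitrarily long times.

\section{Counting the states lost through one channel}

In this section the trap is harmonic and all operators act on the relative motion, so $L$ has rank one. Let
\begin{equation}
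f(E)=\sum_{j=1}^p\frac{b_j}{E-z_j},\qquad \mathrm{Im}\,z_j>0 .
\end{equation}
We first prove that
\begin{equation}\label{eq:lemma}
\sum_k|f(E_k)|^2P_k(t)\le\frac t{2\pi}\int_{-\infty}^\infty dE\,|f(E)|^2+p\,\max_E|f(E)|^2 .
\end{equation}

Put $\hat f(s)=i\sum_jb_je^{iz_js}$. Then $f(E)=\int_0^\infty ds\,\hat f(s)e^{-iEs}$ and $f(A)=\int_0^\infty ds\,\hat f(s)U_s$. For a unit vector $\psi$, the Cauchy--Schwarz inequality, Eq.~\eqref{eq:Q} and Plancherel's theorem give
\begin{equation}
|Lf(A)\psi|^2\le\int_0^\infty ds\,|\hat f(s)|^2\int_0^\infty ds\,|LU_s\psi|^2\le\int\frac{dE}{2\pi}|f(E)|^2 .
\end{equation}
Since $Lf(A)$ has rank one, its operator and Hilbert--Schmidt norms agree. Equation~\eqref{eq:mono} then yields
\begin{equation}\label{eq:fA}
\mathrm{Tr}\,[f(A)^\dagger Q_tf(A)]\le t\,\ell(0)\le\frac t{2\pi}\int dE\,|f(E)|^2 .
\end{equation}

We now replace $A$ by $H$. Let $\mathcal M$ be the subspace of vectors $\psi$ that satisfy the $p$ conditions $L(H-z_j)^{-1}\psi=0$. For these vectors $(A-z_j)(H-z_j)^{-1}\psi=\psi$, and hence $f(A)\psi=f(H)\psi$. The left side of Eq.~\eqref{eq:lemma} equals $\mathrm{Tr}\,[f(H)^\dagger Q_tf(H)]$, which we evaluate in a basis adapted to $\mathcal M\oplus\mathcal M^\perp$. The basis vectors in $\mathcal M$ contribute at most the trace in Eq.~\eqref{eq:fA}. There are at most $p$ others, and each contributes at most $\max|f|^2$. This proves Eq.~\eqref{eq:lemma}.

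If $L$ has rank $d$, the squared Hilbert--Schmidt norm is at most $d$ times the squared operator norm, and $\dim\mathcal M^\perp\le pd$. Both terms are then multiplied by $d$.

\subsection{Energy windows and thermal states}

For a window with center $\bar E$, let $y=2(E-\bar E)/\Delta E$. The polynomial $1+y^{2p}/p$ has $2p$ simple non--real roots in conjugate pairs. Taking those in the upper half plane as the poles $z_j$, we obtain a function $f$ of the above form with
\begin{equation}
|f(E)|^2=\frac{1+1/p}{1+y^{2p}/p},\qquad \int dE\,|f(E)|^2=\Big(1+\frac1p\Big)c_p\,\Delta E .
\end{equation}
We have $|f|^2\ge1$ inside the window and $|f|^2\le1+1/p$ everywhere. Equation~\eqref{eq:lemma} therefore gives Eq.~\eqref{eq:window}.

For the thermal state, we use $P_k\le1$ below $E_*$. Above it we use
\begin{equation}
\sum_{E_k\ge E_*}e^{-\beta E_k}P_k=\int_{E_*}^\infty dE\,\beta e^{-\beta E}\sum_{E_*\le E_k\le E}P_k
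\le e^{-\beta E_*}\Big(1+\frac1p\Big)\Big(\frac{c_pt}{2\pi\beta}+p\Big).
\end{equation}
Division by $Z_r$ gives Eq.~\eqref{eq:thermal}. Omitting levels only lowers the left side, so the bound also holds for any subset of levels.

Finally, let $N(E)$ count the levels in $[0,E]$. Equation~\eqref{eq:window} with $p=1$ gives
\begin{equation}
1-P(t)\ge\frac{e^{-\beta E}}{Z_r}\sum_{E_k\le E}(1-P_k)\ge\frac{e^{-\beta E}}{Z_r}\Big[N(E)-\frac{Et}2-2\Big].
\end{equation}
The interaction shifts each level of the six--dimensional oscillator by at most $\max|W|$. Hence $N(E)\ge cE^6$ for large $E$, with some $c>0$. For $E=(t/c)^{1/5}$ the bracket is at least $Et/2-2$, which exceeds $Z_r$ at large $t$. This proves Eq.~\eqref{eq:stretch} with $C=\beta c^{-1/5}$.

\section{Bounds on the effect of confinement}

From here on the trap need not be harmonic, and $H$ includes the center of mass.

\subsection{The initial slope bounds the loss}

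Let $H\psi=E\psi$, and write $U_s\psi=e^{-iEs}\psi+\chi(s)$. Define $\xi_0=e^{-iEs}L\psi$ and $\xi=LU_s\psi=\xi_0+L\chi$. Then $\dot\chi=-iH\chi-\frac12L^\dagger\xi$ and $\chi(0)=0$, so that
\begin{equation}
0\le\|\chi(t)\|^2=\int_0^tds\,\big(\mathrm{Re}\langle\xi_0|\xi\rangle-\|\xi\|^2\big)\le\frac12\int_0^tds\,\big(\|\xi_0\|^2-\|\xi\|^2\big).
\end{equation}
Thus $\langle\psi|Q_t|\psi\rangle\le t\|L\psi\|^2$. The thermal average of this inequality is $P(t)\le\Gamma_3t$.

\subsection{Upper bound on the correlator}

Let $\Pi=|v\rangle\langle v|$ act on the relative coordinates. For positive $u_1,\dots,u_k$ with sum $\beta$, define
\begin{equation}
\Phi=\mathrm{Tr}\,[\Pi e^{-u_1H}\cdots\Pi e^{-u_kH}],\qquad \Phi_0=\prod_{j=1}^k\langle v|e^{-u_jH_0}|v\rangle\le1 .
\end{equation}
For $k=1$ we have $\gamma\Phi=Z\Gamma_3$ and $\Phi_0=K$. Larger $k$ will be needed in the next section. Because $v$ is symmetric, the trace may be taken without symmetrization. The Feynman--Kac formula gives
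\begin{equation}\label{eq:FK}
\Phi=\Phi_0\,\lambda_c^{-3}\int d^3X\;\mathbb E\exp\Big[-\int_0^\beta du\sum_{i=1}^3V\big(\mathbf X+\mathbf x(u)+\mathbf y_i(u)\big)\Big].
\end{equation}
Here $\mathbf X$ is the centroid of a closed free path of mass $3m$, and $\mathbf x$ is the deviation from it. It obeys $\int du\,\mathbf x=0$ and $\mathbb E|\mathbf x(u)|^2=\beta/12m$ \cite{Feynman1965}. The independent relative path $\mathbf y_i$, with $\sum_i\mathbf y_i=0$, consists of $k$ Brownian pieces. Each piece is weighted by $e^{-\int W}$ and by $v$ at both ends. These weights are nonnegative and have total mass $\Phi_0$, so $\mathbb E$ is a probability average.

Following Symanzik \cite{Symanzik1965}, we apply Jensen's inequality to the average over $u$, and here also over $i$:
\begin{equation}
\exp\Big[-\int_0^\beta du\sum_iV\Big]\le\frac1{3\beta}\int_0^\beta du\sum_ie^{-3\beta V(\mathbf X+\mathbf x(u)+\mathbf y_i(u))} .
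\end{equation}
The integral over $\mathbf X$ removes the shifts and leaves
\begin{equation}\label{eq:word}
0\le\Phi\le Z_c(\beta)\,\Phi_0 .
\end{equation}
For $k=1$ this is $\Gamma_3\le\Gamma_{\rm 3D}$.

\subsection{Lower bound on the correlator}

Take $k=1$. The curvature condition means that $V(\mathbf X+\mathbf q)\le V(\mathbf X)+\mathbf q\cdot\nabla V(\mathbf X)+m\Omega^2|\mathbf q|^2/2$. When this is inserted in Eq.~\eqref{eq:FK}, the linear term sums to zero. Jensen's inequality for $\mathbb E$ then gives
\begin{equation}\label{eq:lower}
\ln\frac{\Gamma_{\rm 3D}}{\Gamma_3}\le\frac{m\Omega^2}2\int_0^\beta du\,\mathbb E\big[3|\mathbf x|^2+R^2\big]
=\frac{\beta^2\Omega^2}8+\frac{m\Omega^2}2\int_0^\beta du\,\mathbb E\,R(u)^2 .
\end{equation}

We bound the size of the interacting path by the method of exponential weights \cite{Davies1989}. Let $\psi_u=e^{-uH_0}v$, $D=\min([R-r_0]_+,D_0)$ and $\varphi=mD^2/[2(u+u_0)]$, with cutoffs $D_0,u_0>0$. In the six relative coordinates with radius $R$, the kinetic energy is $-\nabla^2/2m$. Integration by parts gives
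\begin{equation}
\frac12\frac d{du}\|e^\varphi\psi_u\|^2=-\langle e^\varphi\psi_u|H_0|e^\varphi\psi_u\rangle+\int\Big(\partial_u\varphi+\frac{|\nabla\varphi|^2}{2m}\Big)e^{2\varphi}\psi_u^2\le0 ,
\end{equation}
because $H_0\ge0$ and $|\nabla D|\le1$. Since $\varphi$ vanishes on the support of $v$, the norm equals 1 at $u=0$. Removing the cutoffs, we find $\|e^{mD^2/2u}\psi_u\|\le1$ with $D=[R-r_0]_+$.

The position of the relative path at time $u$ has the probability density $\psi_u\psi_{\beta-u}/K$. The Cauchy--Schwarz inequality, followed by Jensen's inequality, gives
\begin{equation}
\mathbb E\exp\frac{m\beta D(u)^2}{2u(\beta-u)}\le\frac1K,\qquad
\mathbb E\,D(u)^2\le\frac{2u(\beta-u)}{m\beta}\ln\frac1K .
\end{equation}
Hence $\int du\,\mathbb ED^2\le\beta^2\ln(1/K)/3m$. With $R\le r_0+D$, the triangle inequality yields
\begin{equation}
\int_0^\beta du\,\mathbb E\,R^2\le\frac{\beta^2}m\Big(k_Tr_0+\sqrt{\tfrac13\ln\tfrac1K}\Big)^2 .
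\end{equation}
Inserting this in Eq.~\eqref{eq:lower} completes the proof of Eqs.~\eqref{eq:sandwich} and \eqref{eq:delta}.

\section{Anharmonic traps at arbitrary loss strength}

We now prove Eq.~\eqref{eq:general}. The densities $\rho_c$ and $\rho$ are defined by their Laplace transforms, $Z_c(\beta)$ and $Z_{\rm cl}(\beta)=\frac16(\lambda^{-3}\int e^{-\beta V})^3$, where $\lambda$ is the thermal wavelength of one atom. For the trap $V(\epsilon\mathbf r)$ they are proportional to $\epsilon^{-3}$ and $\epsilon^{-9}$. We compute the flux $\ell(s)$ at fixed $s$ as $\epsilon\to0$, and then use its monotonicity to reach times of order $\epsilon^{-6}$.

\subsection{Semiclassical limit at fixed time}

Use $\epsilon\mathbf X$ as the integration variable in Eq.~\eqref{eq:FK}. By continuity of $V$, the integrand tends pointwise to $e^{-3\beta V}$. Fatou's lemma and the upper bound \eqref{eq:word} together give
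\begin{equation}\label{eq:wordlimit}
\Phi/Z_c(\beta)\to\Phi_0 .
\end{equation}
The same argument, applied to each atom, shows that the integrand of the noninteracting, unsymmetrized partition function converges in $L^1$. The interaction multiplies it by a bounded factor that tends to 1 almost everywhere. The exchange terms are at most $e^{\beta\max|W|}$ times their noninteracting values, which are $O(\epsilon^{-6})$. Hence
\begin{equation}\label{eq:weyl}
Z(\beta)/Z_{\rm cl}(\beta)\to1\quad\text{for every }\beta>0 .
\end{equation}

Next we expand $e^{-\tau A}$ in a Dyson series in $\gamma\Pi/2$. The term of order $k$ is an integral, of total weight $(\gamma\tau/2)^k/k!$, over products that contain $k$ projectors $\Pi$. Applying Eq.~\eqref{eq:word} term by term gives
\begin{equation}\label{eq:HS}
\|e^{-\tau A}-e^{-\tau H}\|_2^2\le(e^{\gamma\tau/2}-1)^2Z_c(2\tau),\qquad
\|Le^{-\tau A}\|_2^2\le\gamma e^{\gamma\tau}Z_c(2\tau).
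\end{equation}
Both bounds are $O(\epsilon^{-3})$. Let $A_0=H_0-iL^\dagger L/2$ describe the relative motion in free space. Equation~\eqref{eq:wordlimit} and dominated convergence of the series give, for $\tau,\tau'>0$,
\begin{equation}\label{eq:factor}
\epsilon^3\,\mathrm{Tr}\,[Le^{-\tau A}e^{-\tau'A^\dagger}L^\dagger]\;\to\;\epsilon^3Z_c(\tau+\tau')\;Le^{-\tau A_0}e^{-\tau'A_0^\dagger}L^\dagger ,
\end{equation}
where the right side does not depend on $\epsilon$. The left side is analytic for $\mathrm{Re}\,\tau,\mathrm{Re}\,\tau'>0$. It is locally bounded there, uniformly in $\epsilon$, by Eq.~\eqref{eq:HS} and the estimate $\|e^{-\zeta A}\|\le e^{\gamma|\zeta|/2}$ for $\mathrm{Re}\,\zeta\ge0$. By Vitali's theorem, Eq.~\eqref{eq:factor} holds in this whole domain. In particular it holds at $(\tau+is,\tau'-is)$, which inserts $U_sU_s^\dagger$ between the two exponentials.

\subsection{Late--time flux in free space}

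In this subsection $U_s=e^{-iA_0s}$. The positive operators $U_sU_s^\dagger$ decrease with $s$ to a limit $B\le1$, which obeys $U_sBU_s^\dagger=B$. The positive definite kernel $LU_sBU_{s'}^\dagger L^\dagger$ therefore depends only on $s-s'$. By Bochner's theorem there is a finite positive measure $\nu$ with
\begin{equation}\label{eq:bochner}
LU_sBU_{s'}^\dagger L^\dagger=\int d\nu(E)\,e^{-iE(s-s')},\qquad s,s'\ge0 .
\end{equation}
For $\mathrm{Im}\,z>0$, put $G=(A_0-z)^{-1}$ and $M(z)=L(H_0-z)^{-1}L^\dagger$. The resolvent identity gives $LG=L(H_0-z)^{-1}/(1-iM/2)$. Laplace transforming Eq.~\eqref{eq:bochner} in both times, we obtain
\begin{equation}
\int\frac{2\,\mathrm{Im}\,z\;d\nu(E)}{|E-z|^2}=2\,\mathrm{Im}\,z\;LGBG^\dagger L^\dagger\le2\,\mathrm{Im}\,z\,\|LG\|^2=\frac{2\,\mathrm{Im}\,M}{|1-iM/2|^2}\equiv\mathcal T(z).
\end{equation}
We have $\mathcal T\le1$, because $|1-iM/2|^2-2\,\mathrm{Im}\,M=|1+iM/2|^2$. The boundary value $\mathcal T(E)=\mathcal T(E+i0)$ is the function in Eq.~\eqref{eq:J}. Its numerator is the golden--rule flux $2\pi L\delta(E-H_0)L^\dagger$, and its denominator sums the repeated passages through the loss region.

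Letting $\mathrm{Im}\,z\to0$ shows that $d\nu\le\mathcal T(E)\,dE/2\pi$. Since $H_0\ge0$, both $\mathcal T$ and $\nu$ vanish for $E<0$. We may thus continue Eq.~\eqref{eq:bochner} analytically to $s=-i\tau$ and $s'=i\tau'$:
\begin{equation}\label{eq:late}
Le^{-\tau A_0}Be^{-\tau'A_0^\dagger}L^\dagger=\int d\nu(E)\,e^{-(\tau+\tau')E}.
\end{equation}

\subsection{Survival probability}

Let $q$ be a real polynomial. Set $f(E)=e^{-\beta E/2}q(e^{-\beta E})$ and $w(E)=q(e^{-\beta E})^2$. Every level of $H$ obeys $P_k\le[1-w(E_k)]_++w(E_k)P_k$, so that
\begin{equation}\label{eq:split}
P(t)\le\frac1Z\mathrm{Tr}\,\big(e^{-\beta H}[1-w(H)]_+\big)+\frac1Z\|Q_t^{1/2}f(H)\|_2^2 .
\end{equation}
The first term tends to its classical value. This follows from Eq.~\eqref{eq:weyl}, because $[1-w]_+$ is a uniform limit of polynomials in $e^{-\beta E}$.

For the second term we use Eq.~\eqref{eq:mono} with $F=f(A)$. For any fixed $s$,
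\begin{equation}
\|Q_t^{1/2}f(H)\|_2\le\big[s\,\ell(0)+t\,\ell(s)\big]^{1/2}+\|f(H)-f(A)\|_2 .
\end{equation}
Since $f$ is a finite sum of exponentials, Eq.~\eqref{eq:HS} shows that $s\,\ell(0)$ and $\|f(H)-f(A)\|_2^2$ are $O(\epsilon^{-3})$. They are negligible against $Z\propto\epsilon^{-9}$, and only $t\,\ell(s)$ remains. Equations~\eqref{eq:factor} and \eqref{eq:late} give
\begin{equation}
\lim_{s\to\infty}\lim_{\epsilon\to0}\frac{t\,\ell(s)}Z=\frac t{Z_{\rm cl}}\int dE_c\,\rho_c(E_c)\int d\nu(E')\,f(E_c+E')^2\le\frac t{Z_{\rm cl}}\int dE\,e^{-\beta E}w(E)J(E).
\end{equation}
Equation~\eqref{eq:split} therefore becomes
\begin{equation}
\limsup_{\epsilon\to0}P(t)\le\frac1{Z_{\rm cl}}\int dE\,e^{-\beta E}\big([1-w]_+\,\rho+w\,tJ\big).
\end{equation}
Polynomials in $e^{-\beta E}$ are dense in $L^2$ of the finite measure $e^{-\beta E}(\rho+tJ)\,dE$. We let $q$ approach the indicator function of the set where $tJ<\rho$. The right side tends to $Z_{\rm cl}^{-1}\int dE\,e^{-\beta E}\min(\rho,tJ)$, which proves Eq.~\eqref{eq:general}.

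With harmonic densities of states and $\mathcal T\le1$, the right side of Eq.~\eqref{eq:general} is at least
\begin{equation}
\int_0^\infty dy\,e^{-y}\Big[\frac{y^8}{8!}-\Gamma_{\max}t\,\frac{y^3}{3!}\Big]_+ ,\qquad y=\beta E .
\end{equation}
The bracket is positive for $y>x=(6720\,\Gamma_{\max}t)^{1/5}$, and integration gives Eq.~\eqref{eq:closed}.

\section{Values for the rubidium experiment}

Reference~\cite{Reynolds2020} gives trap frequencies $\{210,210,34\}$ kHz at 110 mW and $T=17.8\,\mu$K at 5 mW. Both scale with the square root of the power. At 170 mW this means $\omega_\perp/2\pi=261$ kHz, $\omega_z/2\pi=42.3$ kHz and $k_BT/2\pi\hbar=2.163$ MHz. The tweezer is about $80\,k_BT$ deep. We treat it as confining and use harmonic densities for all numbers.

The classical one--atom partition function is $Z_1=8.284^2\times51.17\simeq3510$, and $Z_r\simeq Z_1^2/6=2.05\times10^6$. The leading relative corrections to $Z_r$ are $-(\hbar\omega_\perp/k_BT)^2/6=-0.0024$ from the level spacing, and virial terms of order $n_0\lambda^3=3/Z_1\simeq10^{-3}$. The peak density is $n_0=1.33\times10^{14}\,\mathrm{cm}^{-3}$, so $\int n^3d^3r=n_0^2/\sqrt3=1.02\times10^{28}\,\mathrm{cm}^{-6}$. With $\kappa_3=9.3\times10^{-27}\,\mathrm{cm}^6/\mathrm{s}$ this gives $\Gamma_3^{\rm th}=253\,\mathrm{s}^{-1}$. As a check on Eq.~\eqref{eq:Gmax}, the bulk unitarity limit corresponds to the event rate $\frac2{27}L_3^{\max}\int n^3d^3r=1.05\,\mathrm{s}^{-1}$ for three atoms.

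In Eq.~\eqref{eq:delta}, $r_0=10$ nm and $K=10^{-6}$ give $\delta=[0.125+\frac12(1.348+2.146)^2]/68.6=0.091$. By Jensen's inequality, $\ln(1/K)\le\beta\langle v|H_0|v\rangle$. The condition $K\ge10^{-6}$ thus holds whenever $\langle v|H_0|v\rangle\le13.8\,k_BT$. For comparison, the lowest mode of the ball $R\le r_0$ has kinetic energy $7.3\,k_BT$, and attraction lowers the total.

The 1D model of Ref.~\cite{Reynolds2020} evaluates to $3.6\times10^4\,g_3\,\mathrm{s}^{-1}$ at 170 mW. This is $0.4\,\mathrm{s}^{-1}$ for the quoted $g_3\approx10^{-5}$, and $2.4\,\mathrm{s}^{-1}$ for the value $6.6\times10^{-5}$ that the formula of that reference gives at the peak density.

\end{widetext}

\end{document}
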